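\documentclass[10pt]{article}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[parfill]{parskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Mb}{\overline{\mathscr{M}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{A semi-classical expansion for $\Mb_{g,n}$, uniform in the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\bb_g$ be the generating series of the $\mathbb S_n$-equivariant Euler characteristics of $\Mb_{g,n}$. Diaconu expanded the Getzler--Kapranov integral for these series to first order. The terms of his expansion become infinite on a caustic, where two critical points of the phase meet. We obtain an expansion to all orders, in terms of Airy series, whose coefficients remain bounded up to the caustic, and we deduce an estimate for $\bb_g$ that is uniform in $g$. This gives asymptotic formulas for the Euler characteristic, the total Betti number and the number of points over a finite field of $\Mb_{g,n}$ and of $\Mb_{g,n}/\mathbb S_n$, valid for $2\le g\le cn^{3/5}$. We also determine the total Betti number of $\Mb_{g,n}$ for all $g\ge2$ and all $n$, up to a factor $e^{O(g)}(n+1)^{O(1)}$. It follows that the exponent $3/5$ is best possible.
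\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mathcal V$ be the stable $\mathbb S$-module formed by the compactly supported cohomology of the moduli spaces $\M_{g,n}$, and let $\mathbb M\mathcal V$ be the free modular operad on $\mathcal V$. Write their characteristics as
\[
\mathbb C\mathrm h(\mathcal V)=\sum_{g\ge0}\hbar^{g-1}\ba_g,\qquad
\mathbb C\mathrm h(\mathbb M\mathcal V)=\sum_{g\ge0}\hbar^{g-1}\bb_g .
\]
Thus $\ba_g$ and $\bb_g$ are the sums over $n$ of the $\mathbb S_n$-equivariant Euler characteristics of $\M_{g,n}$ and $\Mb_{g,n}$. Getzler and Kapranov \cite{GK} expressed the second series through the first by a Gaussian integral in infinitely many variables. Extending a method of Bini and Harer \cite{BH}, Diaconu \cite[Theorem~3.2]{Di} applied stationary phase to this integral and evaluated the expansion to first order in $\hbar$. This gives $\bb_2$, and recovers the formulas for $\bb_0$ and $\bb_1$ of \cite{GK,Ge1,Ge2}. Kannan and Song \cite[Theorem~A]{KS} later wrote every $\bb_g$ as a finite sum over graphs.

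These are identities of formal series. Their terms become infinite on the \emph{caustic} $\ba_0''=1$, where the critical point degenerates. For example, Diaconu's first-order term contains
\begin{equation}\label{eq:524}
\frac5{24}\,\frac{(\ba_0''')^2}{(1-\ba_0'')^3}.
\end{equation}
The caustic governs the behaviour of $\Mb_{g,n}$ for large $n$, while the series in $\hbar$ diverges. So the formal expansion gives no estimate when $g$ and $n$ are both large.

Our main result, Theorem~\ref{thm:main}, is an expansion to all orders that remains valid up to the caustic. We specialize the symmetric functions along a ray with parameter $t$, which meets the caustic at $t=\rho$. Let $S(t)$ be the difference between the two critical values that merge there. We show that the part of the integral coming from $g\ge2$ is a combination of two Airy series in $\hbar/S$, with coefficients that stay bounded as $t\to\rho$. As a consequence, for $|t|<\rho$ and $t$ near $\rho$,
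\begin{equation}\label{eq:intro}
\bb_g(t)=w_{g-1}S(t)^{1-g}\bigl(1+O(|\rho-t|^{1/2})\bigr)+O\bigl((Cg)^{2g}\bigr),
\end{equation}
where the $w_j$ are explicit rational numbers and \emph{all constants are independent of $g$}. For $g=2$ the main term is asymptotic to \eqref{eq:524}. The theorem covers traces of Frobenius, as in \cite{Di}, and also Hodge--Deligne polynomials.

From \eqref{eq:intro} we obtain the asymptotics of the coefficients of $\bb_g$, uniformly for $2\le g\le cn^{3/5}$ (Theorem~\ref{thm:coeff}). The simplest instance is
\begin{equation}\label{eq:betti}
\dim H^*(\Mb_{g,n})\sim\chi(\Mb_{g,n})\sim
\frac{w_{g-1}\;n!\;n^{(3g-5)/2}\,(e-2)^{-n}}
{\Gamma\bigl(\frac{3g-3}2\bigr)\bigl(\frac43\sqrt{2e}\,(e-2)^{3/2}\bigr)^{g-1}}\,
\exp\Bigl(\Bigl(\frac98+\frac{e-2}{40e}\Bigr)\frac{g^2}n\Bigr).
\end{equation}
Theorem~\ref{thm:all} gives the order of growth of $\dim H^*(\Mb_{g,n})$ for all $g\ge2$ and $n\ge0$. It shows that \eqref{eq:betti} fails once $g$ exceeds a large multiple of $n^{3/5}$.

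For \emph{fixed} $g$, and without the action of $\mathbb S_n$, the leading singularity in \eqref{eq:intro} and the formula \eqref{eq:betti} are due to Choi and Kiem \cite{CK} and to Cotti \cite{Co1,Co2}. These papers also contain finer fixed-genus results, but no uniformity in $g$. The last factor of \eqref{eq:betti} shows that the fixed-genus formula persists for $g=o(\sqrt n)$ and needs a correction beyond that range.

Several ingredients are borrowed. Proposition~\ref{prop:gauss} is a Gaussian form of the formula of Kannan and Song. The coordinates $z_k$ below are those of the heavy/light substitution of \cite{KSY}, and Section~\ref{sec:crit} follows the classical analysis of P\'olya trees \cite[Chapter~VII]{FS}. Merging critical points are treated by the method of \cite{CFU,Bl}, which was applied to connected graphs in \cite{FSS}. Formula \eqref{eq:betti} is an analogue of the results of \cite{Wr,BCM} on connected graphs of growing excess.

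\section{Notation and preliminaries}

\textbf{Symmetric functions.} We write $p_k,h_k,e_k,s_\nu$ for the usual symmetric functions and $\circ$ for plethysm \cite{Mac}. Let $K$ be the Grothendieck ring either of rational mixed Hodge structures or of $\ell$-adic Galois representations of a finite field $\mathbb F$, and let $\LL=[H^2_c(\mathbb A^1)]$. The Adams operation $\psi_k$ acts on $K$, and sends $p_j$ to $p_{kj}$ and $\hbar$ to $\hbar^k$. Put $\Psi=\sum_k\psi_k/k$ and $\Exp=\exp\circ\,\Psi$.

When $\ba_g$ is regarded as a function of the power sums, we call these $q_1,q_2,\dots$, and a prime denotes $\partial/\partial q_1$. For a multi-index $\alpha$, put $|\alpha|=\sum\alpha_j$ and $\|\alpha\|=\sum j\alpha_j$. We use a second system of coordinates:
\begin{equation}\label{eq:z}
1+q_k=\exp\sum_{m\ge1}\frac{z_{km}}m,\qquad z_k=\sum_{m\ge1}\frac{\mu(m)}m\log(1+q_{km}).
\end{equation}
The expressions $h_r(z)$, $s_\nu(z)$, $\Exp(z)$ are formed with $z_1,z_2,\dots$ as power sums.

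\textbf{Traces and specializations.} A \emph{trace} $\tr\colon K\to\mathbb C$ is one of the following ring homomorphisms.
\begin{itemize}
\item For $\xi\in\mathbb C^\times$, the map that gives Hodge type $(i,j)$ the value $\xi^i\bar\xi^j$. On a smooth proper stack, $\xi=1$ gives the Euler characteristic and $\xi=-1$ gives the total Betti number.
\item The trace of the geometric Frobenius of $\mathbb F$.
\end{itemize}
Put $L=\tr\LL$, which is $|\xi|^2$ or $|\mathbb F|$, and $M=\max(1,L)$.

Fix a finite sequence $x_1\ge x_2\ge\dots\ge0$ with $\sum x_i\le1$. For a symmetric function $f$ over $K\otimes\mathbb Q$, let $f(t)$ be its image under $\tr$ and
\[
p_1\mapsto t,\qquad p_k\mapsto t^k\sum_i x_i^k\quad(k\ge2).
\]
If $x=(0)$, the coefficient $[t^n]\bb_g(t)$ is $1/n!$ times the trace of the Euler characteristic of $\Mb_{g,n}$. If $x=(1)$, it is the trace of the Euler characteristic of $\Mb_{g,n}/\mathbb S_n$. The specialization is a limit of evaluations at non-negative alphabets. Hence, if $f$ is a non-negative combination of monomials $\LL^jX^\beta$ in $\LL$ and the underlying variables $X_1,X_2,\dots$, then $f(t)$ has non-negative coefficients.

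Throughout, $C$, $c$ and all implied constants depend only on $L$ and $x$. They may change from line to line.

\textbf{The moduli spaces $\M_{g,n}$.} Put $B_1=\M_{1,1}$ and $B_g=\M_g$ for $g\ge2$. Let $\VV$ be the first cohomology of the universal curve over $B_g$, and let $\VV_\nu$ be its image under the Schur functor indexed by $\nu$. Getzler's formula for relative configuration spaces \cite{Ge3,Ge1} gives
\begin{align}
\ba_g&=\Exp((1+\LL)z)\sum_\nu(-1)^{|\nu|}s_{\nu'}(z)\,\mathbf e_c(B_g,\VV_\nu)\qquad(g\ge2),\label{eq:ag}\\
\ba_1&=\mathbf e_c\Bigl(B_1,\frac{\Exp((1-\VV+\LL)z)-1}{1-\VV+\LL}\Bigr),\label{eq:a1}\\
(\LL^3-\LL)\,\ba_0&=\Exp((1+\LL)z)-(\text{its terms of degree $\le2$ in $q$}).\label{eq:a0}
\end{align}
Here $\mathbf e_c$ is the compactly supported Euler characteristic in $K$, and $q_k$ has degree $k$. Differentiating \eqref{eq:a0} gives
$\LL(\LL-1)(q_1-\ba_0')=\LL^2q_1+1-\Exp(\LL z)$. Since $1+q_1=\sum_rh_r(z)$, this says that
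\begin{equation}\label{eq:tree}
q_1-\ba_0'=z_1-\sum_{r\ge3}P_r\,h_r(z),\qquad P_r=\LL+\dots+\LL^{r-2}.
\end{equation}

\begin{lem}\label{lem:cells} --- For $g,k\ge1$ we have
$|\tr\psi_k\mathbf e_c(B_g,\VV_\nu)|\le(Cg)^{2g}M^{k(3g+|\nu|/2)}\operatorname{rank}\VV_\nu$.
\end{lem}

\begin{proof}
The weights of $H_c^*(B_g,\VV_\nu)$ lie between $0$ and $6g+|\nu|$. So it suffices to bound its dimension by $(Cg)^{2g}\operatorname{rank}\VV_\nu$. We may work over $\mathbb C$, because the boundary of $\Mb_{g,n}$ has normal crossings over $\mathbb Z$. We may also replace $B_g$ by $\M_{g,1}$, because the universal curve is smooth and proper.

The orbifold $\M_{g,1}\times\mathbb R_{>0}$ has a cell decomposition indexed by the ribbon graphs of genus $g$ with one face and all valences at least three \cite{Ha}. Each cell contributes at most $\operatorname{rank}\VV_\nu$. Such a graph has $E\le6g-3$ edges, and by \cite{HZ} the number of those with $E$ edges is at most
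\[
\frac{(2E)!}{(E+1)!\,(E-2g)!}\,[y^{2g}]\Bigl(\frac{y/2}{\tanh(y/2)}\Bigr)^{E+1}\le4^EE^{2g}C^{E+1}.
\]
Summing over $E$ proves the lemma.
\end{proof}

\textbf{Integral representation.} Let $\varepsilon_k$ be $1$ for even $k$ and $0$ for odd $k$. The theorem of Getzler and Kapranov \cite[Theorems~8.13 and~8.18]{GK} reads
\begin{equation}\label{eq:GK}
\Exp(\mathbb C\mathrm h(\mathbb M\mathcal V))(p)=\bigl\langle\Exp(\mathbb C\mathrm h(\mathcal V))(q)\bigr\rangle_0,\qquad q_k=p_k+\hbar^{k/2}s_k .
\end{equation}
Here $\langle\cdot\rangle_0$ is the termwise expectation over independent Gaussian variables $s_k$ of mean $\varepsilon_k$ and variance $k$.

If $F$ is a holomorphic function of one variable with a non-degenerate critical point $y_0$, we write $I(G)\in\mathbb C[[\hbar]]$ for the formal Laplace expansion at $y_0$ of
\[
\Bigl(\frac{F''(y_0)}{2\pi\hbar}\Bigr)^{1/2}\int e^{-(F(y)-F(y_0))/\hbar}\,G(y)\,dy .
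\]
This expansion obeys the rule for a change of variable, and $I(F'H)=\hbar I(H')$.

\section{A uniform semi-classical expansion}

\subsection{The critical points}\label{sec:crit}

Let $\bar q$ be the plethystic inverse of $p_1-\ba_0'$, and put $\bar q_k=\psi_k\bar q$. This is the critical point of \cite[Section~3.1]{Di} at $\hbar=0$. Let $\bar z_k=\psi_k\bar z_1$ be its coordinates \eqref{eq:z}. By \eqref{eq:tree} and its derivative,
\begin{equation}\label{eq:zbar}
\bar z_1=p_1+\sum_{r\ge3}P_rh_r(\bar z),\qquad
D_k:=1-\psi_k(\ba_0''\circ\bar q)=\frac{1-\psi_kN}{1+\bar q_k},\qquad
N:=\sum_{r\ge3}P_rh_{r-1}(\bar z).
\end{equation}
Let $\rho$ be the radius of convergence of $\bar z_1(t)$. The phase in the first variable is a function $F(q,t)$, which we define up to a function of $t$ by
\[
F_q=q-t-\ba_0'(q,\bar q_2(t),\bar q_3(t),\dots).
\]

\begin{prop}\label{prop:crit} --- We have $0<\rho<\infty$, and there is $\theta\in(0,1)$ such that the following hold.
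\begin{enumerate}
\item For $|t|\le\rho$ and $k\ge1$, the series $\bar z_k(t)$ converges absolutely and $|\bar z_k(t)|\le C(\theta/M)^k$.
\item On $|t|\le\rho$, the functions $1+\bar q_k$ $(k\ge1)$ and $D_k$ $(k\ge2)$ are bounded, and bounded away from zero, uniformly in $k$. The function $D_1$ is continuous there and vanishes only at $t=\rho$.
\item $F$ is holomorphic near $(\bar q_1(\rho),\rho)$. At this point $F_q=F_{qq}=0$, $F_{qqq}<0$ and $F_{qt}<0$.
\end{enumerate}
\end{prop}

\begin{proof}
By induction on the degree, \eqref{eq:zbar} shows that $\bar z_1$ and $N$ are sums of monomials $\LL^jX^\beta$ with $j<|\beta|$. After specializing we have, coefficient by coefficient, $\bar z_1^r/r!\le h_r(\bar z)\le\bar z_1^r$. The upper bound shows that $\bar z_1(t)$ is majorized by the solution of $z=t+\sum P_rz^r$, so $\rho>0$. The lower bound gives $\bar z_1\ge t+L\bar z_1^3/6$ on $[0,\rho)$, so $\rho$ and $\bar z_1(\rho)$ are finite. At $t=\rho$ we have $h_r(\bar z)\ge(x_1\rho)^r$ and $\tr P_r\ge LM^{r-3}$. Hence $Mx_1\rho<1$. Choose $\rho'>\rho$ and $\theta\in(0,1)$ with $Mx_1\rho'^2/\rho\le\theta$.

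Let $f$ be $\bar z_1$ or $N$, and let $k\ge2$. Then $(\psi_kf)(t)=\sum\omega^kt^{kn}$, summed over the monomials of $f$, where $n=|\beta|$ and $\omega=L^jx^\beta\le M^{n-1}x_1^n$. Also $\sum\omega\rho^n\le f(\rho)$. For $|t|\le\rho'$ we have $|\omega^kt^{kn}|\le\omega\rho^n(\theta/M)^{k-1}$, and therefore
\begin{equation}\label{eq:adams}
|(\psi_kf)(t)|\le f(\rho)\,(\theta/M)^{k-1}\qquad(k\ge2,\ |t|\le\rho').
\end{equation}
Taking $f=\bar z_1$ proves (1). It also shows that
\[
\Phi(z,t)=t+\sum_{r\ge3}\tr(P_r)\,h_r(z,\bar z_2(t),\bar z_3(t),\dots)
\]
is holomorphic for $z\in\mathbb C$ and $|t|<\rho'$. The coefficients of $\Phi$ are non-negative, $\bar z_1=\Phi(\bar z_1,t)$, and $N=\Phi_z(\bar z_1,t)$.

On $[0,\rho)$ we have $(1-N)\,d\bar z_1/dt=\Phi_t>0$, so $N(\rho)\le1$. Strict inequality would let us continue $\bar z_1$ past $\rho$ by the implicit function theorem, against Pringsheim's theorem. So $N(\rho)=1$. The coefficients of $t^2$ and $t^3$ in $N$ are positive, so $N(t)\ne1$ elsewhere on $|t|\le\rho$. Now (2) follows from \eqref{eq:z}, \eqref{eq:zbar} and \eqref{eq:adams} with $f=N$.

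Finally, \eqref{eq:tree} gives $F_q=z-\Phi(z,t)$, where $z=\log(1+q)-\sum_{m\ge2}\bar z_m(t)/m$. At the point in question $\Phi_z=1$. Thus $F_{qq}=0$, $F_{qqq}=-\Phi_{zz}/(1+q)^2<0$ and $F_{qt}=-\Phi_t<0$.
\end{proof}

By (3) and the theorem of Chester, Friedman and Ursell \cite{CFU}, there are holomorphic functions $v(q,t)$ and $\zeta(t)$, vanishing at $(\bar q_1(\rho),\rho)$, with $v_q\ne0$ and
\begin{equation}\label{eq:cubic}
F=F_0(t)+\zeta(t)\,v-v^3/3 .
\end{equation}
The zero of $\zeta$ is simple because $F_{qt}\ne0$. For $|t|<\rho$ and $t$ near $\rho$, let $v=-\delta(t)$ be the critical point $\bar q_1(t)$. Then $\delta^2=\zeta$, and the second critical point is $v=\delta$. The difference of the critical values is
\begin{equation}\label{eq:S}
S=\tfrac43\delta^3=\sigma\,\tau^{3/2}e^{-\lambda(\tau)},\qquad\tau=1-t/\rho,
\end{equation}
with $\lambda$ holomorphic near $0$ and $\lambda(0)=0$. For real $t<\rho$ we have $F_{qq}=D_1>0$ at $\bar q_1(t)$, so $\sigma>0$. The quantities $\rho$, $\sigma$ and $\lambda$ depend only on $L$ and $x$.

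\subsection{The Gaussian expansion}

The part of \eqref{eq:GK} that comes from $g\ge2$ is
\[
Z=\Exp\Bigl(\sum_{g\ge2}\hbar^{g-1}\bb_g\Bigr).
\]
Write $\log Z=\sum_{m\ge1}\bff_m\hbar^m$. By M\"obius inversion,
\begin{equation}\label{eq:mob}
\bb_{m+1}=\sum_{k\mid m}\frac{\mu(k)}k\,\psi_k\bff_{m/k}.
\end{equation}
Put $\ba_g^\alpha=(\partial^\alpha\ba_g/\alpha!)\circ\bar q$. For $i\ge1$ and $k\mid i$, define
\[
X_{k,i}=\frac1k\sum_{k(2g-2+\|\alpha\|)=i}\psi_k(\ba_g^\alpha)\prod_js_{kj}^{\alpha_j}.
\]

\begin{prop}\label{prop:gauss} --- Let $\langle\cdot\rangle$ be the expectation over independent Gaussian variables $s_k$ of variance $k/D_k$, whose mean is $0$ for odd $k$ and $(1+2\psi_{k/2}\ba_0^{(0,1)})/D_k$ for even $k$. Then
\[
Z=\Bigl\langle\exp\sum_{i\ge1}\hbar^{i/2}\sum_{k\mid i}X_{k,i}\Bigr\rangle .
\]
\end{prop}

\begin{proof}
We work in series completed for the grading $\deg p_k=k$, $\deg\hbar^{1/2}=1$. In this grading $d_k=\hbar^{-k/2}(\bar q_k-p_k)$ has order at least $k$. Translate $s_k$ by $d_k$ in \eqref{eq:GK}. This replaces $q_k$ by $\bar q_k+\hbar^{k/2}s_k$, and multiplies the integrand by
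\[
\exp\Bigl(-\sum_k\frac1k\bigl(d_k(s_k-\varepsilon_k)+\tfrac12d_k^2\bigr)\Bigr).
\]
Expand $\Psi(\mathbb C\mathrm h(\mathcal V))$ by Taylor's formula. The terms with $2g-2+\|\alpha\|>0$ are the $\hbar^{i/2}X_{k,i}$. Since $\ba_0'\circ\bar q=\bar q-p_1$, the other terms that involve $s$ are
\[
\frac1k\Bigl(d_ks_k+\tfrac12(1-D_k)s_k^2+\psi_k(\ba_0^{(0,1)})s_{2k}\Bigr),\qquad k\ge1 .
\]
The first is cancelled by the translation. Completing the square absorbs the other two into the Gaussian weight. This produces the stated means and variances, and a factor independent of $\hbar$. Hence $\Psi(\mathbb C\mathrm h(\mathbb M\mathcal V))$ is the logarithm of the stated expectation plus a series with no positive power of $\hbar^{1/2}$. Comparing the positive powers proves the proposition.
\end{proof}

We next bound the derivatives of $\ba_g$. Put $\hat g=\max(g,1)$.

\begin{lem}\label{lem:vertex} --- The series $\psi_k(\ba_g^\alpha)(t)$ converge for $|t|<\rho$, and there
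\[
|\psi_k(\ba_g^\alpha)(t)|\le C^{k(g+1+\|\alpha\|)}\,\hat g^{\,2g+\|\alpha\|-|\alpha|}.
\]
\end{lem}

\begin{proof}
Fix $k$. In this proof we write $q_j,z_j$ for the variables $q_{kj},z_{kj}$ of $\psi_k\ba_g$, and similarly for $\bar q_j,\bar z_j$. Let $C_1$ be a large constant, and let finitely many of the $q_j$ vary in the polydisc
\[
|q_j-\bar q_j|\le\hat g\,(C_1^k\hat g)^{-j}.
\]
By Cauchy's inequalities it suffices to show that $\psi_k\ba_g$ is holomorphic there, and bounded by $C^{k(g+1)}\hat g^{2g}$. By \eqref{eq:z} and Proposition~\ref{prop:crit}, on the polydisc we have $z=\bar z+z^*$ with
\[
|z_j^*|\le C\hat g\,(C_1^k\hat g)^{-j},\qquad|z_j|\le C(\theta/M^k)^j .
\]

\emph{Genus at least two.} The first factor of \eqref{eq:ag} is $O(1)$. Put $R=M^{k/2}$ and
\[
\mathcal N(z)=\sum_\nu|s_{\nu'}(z)|\,s_\nu(\underbrace{R,\dots,R}_{2g}).
\]
By Lemma~\ref{lem:cells} it suffices to prove that $\mathcal N(z)\le e^{Cg}$. The Littlewood--Richardson coefficients are non-negative, so $\mathcal N(z)\le\mathcal N(\bar z)\,\mathcal N(z^*)$.

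Each $s_{\nu'}(\bar z)$ is a sum of monomials, so its modulus at $t$ is at most its value at $\rho$. The dual Cauchy identity and the inequality $e_r(\bar z)\le\bar z_1^r/r!$ give
\[
\mathcal N(\bar z)\le\Bigl(\sum_rR^re_r(\bar z)(\rho)\Bigr)^{2g}\le\exp\bigl(2gR\,\bar z_1(\rho)\bigr)\le e^{Cg}.
\]
For $z^*$, expand $s_{\nu'}$ in power sums, and bound each character value by the dimension $f^\nu$ of the representation. Since $\sum_{\nu\vdash n}f^\nu s_\nu(R,\dots,R)=(2gR)^n$, we get
\[
\mathcal N(z^*)\le\exp\sum_j(2gR)^j|z_j^*|/j\le e^{Cg}.
\]

\emph{Genus one.} In terms of the formal roots $\omega_1,\omega_2$ of $\VV$, the virtual local system in \eqref{eq:a1} is
\[
\frac{\exp\bigl(\sum_j(1-\omega_1^j)(1-\omega_2^j)z_j/j\bigr)-1}{(1-\omega_1)(1-\omega_2)}.
\]
This function is holomorphic on the closed bidisc of radius $R\theta^{-1/4}$, and is $O(1)$ on its distinguished boundary. Schur polynomials are orthonormal on $U(2)$, so the coefficient of $s_\nu(\omega_1,\omega_2)$ is $O(R^{-|\nu|}\theta^{|\nu|/4})$. Lemma~\ref{lem:cells} now gives the bound $C^k$.

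\emph{Genus zero.} Regard $\LL$ in \eqref{eq:a0} as a complex variable. The right side is holomorphic for $|\LL|\le M^k\theta^{-1/2}$, is bounded by $C^k$, and is divisible by $\LL^3-\LL$. The maximum principle bounds the quotient at $\LL=L^k$ by $C^k$.

All these estimates are locally uniform in $t$, which gives the convergence.
\end{proof}

In particular, every $\bb_g(t)$ with $g\ge2$ converges for $|t|<\rho$. From now on all series are specialized at such a $t$. Only the variable $s_1$ degenerates at $t=\rho$, so we integrate out the others.

\begin{prop}\label{prop:W} --- Let $|t|<\rho$.
\begin{enumerate}
\item There are $r_0>0$, independent of $t$, and a series $W=\sum_{j\ge0}W_j(y)\hbar^j$ such that $Z=I(W)$ for the phase $F(\bar q_1+y,t)$ at $y=0$. The $W_j$ are holomorphic for $|y|\le r_0$, with $W_0(0)=1$ and $|W_j|\le C(Cj)^{2j}$.
\item For $k\ge2$ we have $|\psi_k\bff_m|\le(C^km)^{2m}$. The same holds for $k=1$ if $|t-\rho|\ge\eta>0$, with $C$ depending also on $\eta$.
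\end{enumerate}
\end{prop}

\begin{proof}
Realize $s_k$ as its mean plus $(k/D_k)^{1/2}$ times a standard real normal variable. For $k\ge2$ and $P\ge1$, the $L^P$-norm satisfies $\|s_k\|_P\le C^k\sqrt P$.

Suppose that $Q_1,Q_2,\dots$ are polynomials in $s$ with $\|Q_i\|_{2d/i}\le dR^i$ for $i\le d$. Then H\"older's inequality gives
\begin{equation}\label{eq:holder}
\Bigl\|[\hbar^{d/2}]\exp\sum_i\hbar^{i/2}Q_i\Bigr\|_2\le\sum_{r}\frac1{r!}\sum_{i_1+\dots+i_r=d}d^rR^d\le(2eR)^d .
\end{equation}
Consider a term of $X_{k,i}$, with $i\le d$, that does not involve $s_1$. We have $|\alpha|\le i/k+2\le3i$ and $k(g+1+\|\alpha\|)\le4i$. By Lemma~\ref{lem:vertex} and H\"older's inequality, its $L^{2d/i}$-norm is at most
\begin{equation}\label{eq:term}
C^i\,\hat g^{\,2g+\|\alpha\|-|\alpha|}\,d^{|\alpha|/2}\le
\begin{cases}C^id^{1+i/2}&\text{if }g\le1,\\ C^id^{\,i/k}&\text{if }g\ge2.\end{cases}
\end{equation}
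In the second case we used $g\le d$ and $g^2\le C^i$. For each $i$ there are at most $C^i$ terms.

(1) Put $y=\hbar^{1/2}s_1$ and regroup the terms with $k=1$ by powers of $\hbar$ at fixed $y$. The exponent in Proposition~\ref{prop:gauss} becomes
\[
\hbar^{-1}\varphi(y)+Q_0+\sum_{i\ge1}\hbar^{i/2}Q_i,\qquad
\varphi(y)=\sum_{l\ge3}\ba_0^{(l)}y^l=\tfrac12D_1y^2-F(\bar q_1+y,t)+F(\bar q_1,t).
\]
Here $Q_0=\sum_{l\ge1}(\ba_1^{(l)}+\ba_0^{(l,1)}s_2)y^l$, the superscripts being multi-indices. For $i\ge1$, the polynomial $Q_i$ consists of the terms of $\sum_kX_{k,i}$ not involving $s_1$, except that for $k=1$ the derivatives of $\ba_g$ are evaluated at $(\bar q_1+y,\bar q_2,\dots)$. The first entry of $\alpha$ does not affect the power of $\hat g$ in Lemma~\ref{lem:vertex}. So \eqref{eq:term} continues to hold for $|y|\le r_0$, if $r_0\le1/2$ is small enough.

Let $W$ be the expectation of $\exp(Q_0+\sum\hbar^{i/2}Q_i)$ over $s_2,s_3,\dots$. The symmetry $s_k\mapsto(-1)^ks_k$ shows that $W$ contains only integral powers of $\hbar$. Taking the remaining expectation gives $Z=I(W)$. Finally, $\|e^{Q_0}\|_2=O(1)$, and \eqref{eq:holder} applies with $d=2j$ and $R=Cd$. This bounds $W_j$.

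(2) If $|t-\rho|\ge\eta$, then also $\|s_1\|_P\le C\sqrt P$, and \eqref{eq:term} holds for all terms. Hence $|[\hbar^j]Z|\le(Cj)^{2j}\le(Cm)^{2j}$ for $j\le m$. Taking the logarithm gives $|\bff_m|\le(Cm)^{2m}$. For $k\ge2$, apply $\psi_k$ to the identity of Proposition~\ref{prop:gauss}. The variances become $j/D_{kj}$, and $D_1$ no longer occurs. The same argument then works for all $|t|<\rho$, with $C^k$ in place of $C$.
\end{proof}

By \eqref{eq:mob} and part (2),
\begin{equation}\label{eq:bf}
\bb_{m+1}(t)=\bff_m(t)+O\bigl((Cm)^m\bigr)\qquad(|t|<\rho).
\end{equation}

\subsection{The asymptotic expansion}

Define the Airy series $U_0,U_1$ and the numbers $w_j$ by
\[
u_j=\frac{(6j)!}{432^j(3j)!\,(2j)!},\qquad
U_0=\sum_{j\ge0}u_jX^j,\qquad
U_1=\sum_{j\ge1}\frac{12j}{6j-1}u_jX^j,\qquad
\log U_0=\sum_{j\ge1}w_jX^j .
\]
Thus $w_1=w_2=5/36$. On series without constant term, put $\|f\|_{(m)}=\max_{1\le j\le m}|f_j|/(j-1)!$. This seminorm is submultiplicative, because $(i-1)!\,(j-i-1)!\le(j-2)!$. The ratio of consecutive terms of the sequence $u_j/(j-1)!$ is $1+\frac5{36j(j+1)}$, so the sequence lies between $5/36$ and $1/6$. It follows that $\|U_1/U_0\|_{(m)}=O(1)$ and $\|\log U_0-(U_0-1)\|_{(m)}<1/60$. In particular,
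\begin{equation}\label{eq:w}
(j-1)!/9\le w_j\le(j-1)!/5 .
\end{equation}

\begin{thm}\label{thm:main} --- There are constants $C,\eta>0$, depending only on $L$ and $x$, such that the following hold for $|t|<\rho$.
\begin{enumerate}
\item If $|t-\rho|<\eta$, then
\[
\Exp\Bigl(\sum_{g\ge2}\hbar^{g-1}\bb_g\Bigr)(t)=A(\hbar)\,U_0(\hbar/S)+\delta\,B(\hbar)\,U_1(\hbar/S),
\]
where the coefficients of the power series $A$ and $B$ satisfy $A_0=1$ and $|A_j|,|B_j|\le C(Cj)^{2j}$.
\item If $|t-\rho|<\eta$, then for every $g\ge2$,
\[
\bigl|\bb_g(t)-w_{g-1}S^{1-g}\bigr|\le C|\tau|^{1/2}\,w_{g-1}|S|^{1-g}+(Cg)^{2g}.
\]
\item For each $\eta'>0$ there is $C'$ such that $|\bb_g(t)|\le(C'g)^{2g}$ for every $g\ge2$ whenever $|t-\rho|\ge\eta'$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (3) follows from Proposition~\ref{prop:W}(2) and \eqref{eq:bf}.

(1) We pass to the coordinate $v$ of \eqref{eq:cubic}. Choose $r$, and then $\eta$, so small that the disc $|v|\le r$ is mapped into $|y|\le r_0$ and that $|\delta|<r/4$. By Proposition~\ref{prop:W}(1) we have $Z=I(\sum G_j\hbar^j)$ for the phase $\delta^2v-v^3/3$ at $v=-\delta$, where
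\[
G_j(v)=W_j(y(v))\,\frac{y'(v)}{y'(-\delta)},\qquad G_0(-\delta)=1,\qquad|G_j|\le C(Cj)^{2j}.
\]
A holomorphic function $G$ on the disc can be written uniquely as
\[
G=G(-\delta)+\beta(G)\,(v+\delta)+(v^2-\delta^2)H,
\]
with $\beta(G)$ constant and $H$ holomorphic. Put $TG=-H'$. Integration by parts gives
\[
I(G)=G(-\delta)\,I(1)+\beta(G)\,I(v+\delta)+\hbar\,I(TG).
\]
On each disc of radius $r'\in[r/2,r]$, both $\beta(G)$ and $H$ are bounded by $C\sup|G|$, uniformly in $\delta$. Cauchy's inequality, applied along $i$ equal steps from $r$ to $r/2$, bounds $T^iG$ on $|v|\le r/2$ by $(Ci)^i\sup|G|$. Therefore $Z=A\,I(1)+B\,I(v+\delta)$, where
\[
A_j=\sum_{i\le j}(T^iG_{j-i})(-\delta),\qquad B_j=\sum_{i\le j}\beta(T^iG_{j-i}),
\]
and these satisfy the stated bounds.

With $V=v+\delta$, the phase is a constant plus $\delta V^2-V^3/3$. So $V$ has variance $\hbar/2\delta$, and expanding $\exp(V^3/3\hbar)$ gives
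\[
I(1)=\sum_{j\ge0}\frac{(6j-1)!!}{(2j)!}\Bigl(\frac\hbar{72\delta^3}\Bigr)^j,\qquad
I(V)=6\delta\sum_{j\ge1}\frac{(6j-3)!!}{(2j-1)!}\Bigl(\frac\hbar{72\delta^3}\Bigr)^j .
\]
Since $72\delta^3=54S$, these are $U_0(\hbar/S)$ and $\delta U_1(\hbar/S)$.

(2) Put $m=g-1$. By \eqref{eq:bf} it suffices to estimate $\bff_m$. Let $c_0$ be a small constant.

Suppose first that $m|S|\le c_0$. With $X=\hbar/S$, part (1) gives
\[
\log Z=\log U_0+\log(1+E),\qquad E=A(SX)-1+\delta B(SX)\,U_1/U_0 .
\]
For $1\le j\le m$ we have $j^j\le e^jj!$, and so
\[
C(Cj)^{2j}|S|^j\le(C_2j|S|)^j\,j!\le C_2|S|\,j^2(C_2c_0)^{j-1}(j-1)!
\]
for some constant $C_2$. Take $c_0=1/(2C_2)$. Then $A(SX)-1$ and $B(SX)-B_0$ have seminorm $O(|S|)$. Hence $\|E\|_{(m)}=O(|\delta|)$. After shrinking $\eta$, also $\|\log(1+E)\|_{(m)}=O(|\delta|)$. By \eqref{eq:w},
\[
\bff_m=w_mS^{-m}\bigl(1+O(|\delta|)\bigr),
\]
and $|\delta|=O(|\tau|^{1/2})$.

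Suppose next that $m|S|>c_0$. For $1\le j\le m$, the coefficient of $\hbar^j$ in each of $U_0(\hbar/S)$, $U_1(\hbar/S)$, $A$ and $B$ is at most $(Cm)^{2j}$. The same is then true for $Z$. So both $\bff_m$ and $w_mS^{-m}$ are at most $(Cm)^{2m}$ in modulus. This completes the proof.
\end{proof}

\section{Equivariant Euler characteristics}

We now extract coefficients from Theorem~\ref{thm:main}. Recall $\sigma$ and $\lambda$ from \eqref{eq:S}.

\begin{thm}\label{thm:coeff} --- Put $\gamma=\frac32(g-1)$ and $\kappa=\frac98+\frac32\lambda'(0)$. There is $c>0$ such that, as $n\to\infty$,
\[
[t^n]\,\bb_g(t)\sim\frac{w_{g-1}}{\sigma^{g-1}}\,\frac{n^{\gamma-1}}{\Gamma(\gamma)}\,\rho^{-n}\exp\Bigl(\frac{\kappa g^2}n\Bigr),
\]
uniformly for $2\le g\le cn^{3/5}$ and over all traces with the given value of $L$.
\end{thm}

\begin{proof}
Put $m=g-1$ and $\tau_0=\gamma/(n+\gamma)$. In our range $\gamma\tau_0^2\to0$. We use Cauchy's formula on the circle $t=\rho(1-\tau_0)e^{i\vartheta}$, and compare $\bb_g$ with $\tau^{-\gamma}$. The $n$-th coefficient of $\tau^{-\gamma}$ is $\rho^{-n}J$, where by Stirling's formula
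\begin{equation}\label{eq:J}
J=\binom{n+\gamma-1}n\sim\frac{n^{\gamma-1}}{\Gamma(\gamma)}e^{\gamma^2/2n},\qquad
J\asymp\tau_0^{-\gamma}(1-\tau_0)^{-n}\frac{\tau_0}{\sqrt\gamma}.
\end{equation}
Fix a small $\vartheta_0>0$. By Theorem~\ref{thm:main}, on the circle
\begin{equation}\label{eq:circle}
\bb_g(t)=w_m\sigma^{-m}e^{m\lambda(\tau_0)}\,\tau^{-\gamma}\,\Theta(\vartheta)+O\bigl((Cg)^{2g}\bigr).
\end{equation}
Here $\Theta=e^{m(\lambda(\tau)-\lambda(\tau_0))}(1+O(|\tau|^{1/2}))$ for $|\vartheta|\le\vartheta_0$, and $\Theta=0$ for $\vartheta_0<|\vartheta|\le\pi$.

We first show that $\Theta$ can be replaced by $1$. Substitute $\vartheta=\tau_0y/\sqrt\gamma$. Since $|\tau|^2\ge\tau_0^2+\vartheta^2/4$, we have $|\tau/\tau_0|^{-\gamma}\le(1+y^2/4\gamma)^{-\gamma/2}$. For $|\vartheta|\le\vartheta_0$ and large $n$,
\[
m|\lambda(\tau)-\lambda(\tau_0)|\le C\gamma|\vartheta|\le1+\frac\gamma{12}\log\Bigl(1+\frac{y^2}{4\gamma}\Bigr).
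\]
To see the last inequality, note that for $|\vartheta|\ge\tau_0$ the logarithm is at least $\log\frac54$, and $\vartheta_0$ is small. For $|\vartheta|\le\tau_0$ the right side is at least $1+y^2/60$, while $C\gamma|\vartheta|\le y^2/60+15C^2\gamma\tau_0^2$. Since $\gamma\ge3/2$, it follows that
\[
|\tau/\tau_0|^{-\gamma}\,|\Theta-1|\le C\Bigl(1+\frac{y^2}{4\gamma}\Bigr)^{-5\gamma/12}\le C\Bigl(1+\frac{y^2}6\Bigr)^{-5/8}.
\]
The last function is integrable. For fixed $y$ we have $\gamma|\vartheta|\to0$ and $\tau\to0$, so $\Theta\to1$. Apply dominated convergence along any sequence of pairs $(g,n)$ and traces. By \eqref{eq:J}, the first term of \eqref{eq:circle} contributes
\begin{equation}\label{eq:mainterm}
w_m\sigma^{-m}e^{m\lambda(\tau_0)}\rho^{-n}J\,(1+o(1)).
\end{equation}

The second term of \eqref{eq:circle} contributes $O((Cg)^{2g}\rho^{-n}(1-\tau_0)^{-n})$. By \eqref{eq:w} and \eqref{eq:J}, its ratio to \eqref{eq:mainterm} is at most $(Cm\tau_0^{3/2})^m/\tau_0$. Now $m\tau_0^{3/2}=O(g^{5/2}n^{-3/2})$, so we can choose $c$ with $Cm\tau_0^{3/2}\le1/2$. The ratio is then at most $Cm2^{1-m}\tau_0^{1/2}$, which tends to $0$.

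Finally, $m\lambda(\tau_0)+\gamma^2/2n=\kappa g^2/n+o(1)$.
\end{proof}

For the trace of Frobenius, the choices $x=(0)$ and $x=(1)$ give the numbers of $\mathbb F$-points of $\Mb_{g,n}$ and $\Mb_{g,n}/\mathbb S_n$. For $L=1$ we obtain the following.

\begin{cor}\label{cor:betti} --- Let $Y$ be $\Mb_{g,n}$ or $\Mb_{g,n}/\mathbb S_n$. As $n\to\infty$, uniformly for $2\le g\le cn^{3/5}$,
\[
\chi(Y)\sim\dim H^*(Y)\sim\sum_ph^{p,p}(Y).
\]
The common equivalent is \eqref{eq:betti} in the first case. In the second it is given by Theorem~\ref{thm:coeff} with $L=1$ and $x=(1)$.
\end{cor}

\begin{proof}
The three quantities are obtained by taking $\xi=1$, by taking $\xi=-1$, and by averaging over $|\xi|=1$. In each case $L=1$, and the equivalent in Theorem~\ref{thm:coeff} does not depend on $\xi$.

It remains to compute the constants for $x=(0)$. Here $q=e^z-1$ and $F_q=(2-z)e^z-2-t$, so $\rho=e-2$. Write $\rho-t=e\varsigma^2/2$. The two critical points are
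\[
z=1\pm\varsigma-\tfrac13\varsigma^2\pm\tfrac{11}{72}\varsigma^3+\cdots.
\]
Their $q$-coordinates differ by $2e\varsigma(1-\varsigma^2/72+\cdots)$, and this difference equals $-dS/dt$. Hence $S=\frac23e^2\varsigma^3(1-\varsigma^2/120+\cdots)$. This gives $\sigma=\frac43\sqrt{2e}\,\rho^{3/2}$ and $\lambda'(0)=\rho/(60e)$.
\end{proof}

To show that the range cannot be enlarged, we need to know that the bound in Theorem~\ref{thm:main}(3) has the correct order at $t=0$.

\begin{lem}\label{lem:lower} --- We have $\dim H^*(\Mb_g)\ge(cg)^{2g}$ for all $g\ge2$.
\end{lem}

\begin{proof}
It suffices to prove this bound for $|\chi(\Mb_g)|$ when $g$ is large. Take $\xi=1$ and $t=0$, so that $\bar q_k=0$ and $D_k=1$.

Let $\chi_g$ be the orbifold Euler characteristic of $\M_g$. By \cite{HZ}, $\chi_{j+1}\sim2(-1)^j(2j)!/(2\pi)^{2j+2}$, and the orbifold Euler characteristic of $\M_{h,s}$ has modulus at most $(2h+s)!$. Gorsky's formula \cite{Go} states that, for $g\ge2$,
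\[
\ba_g=\chi_g(1+q_1)^{2-2g}+\tilde\ba_g,\qquad\tilde\ba_g=\sum_kc_k\prod_{j\le r}(1+q_j)^{k_j}.
\]
The sum is over the types of automorphisms of order $r$, with $2\le r\le4g+2$, and $\sum|k_j|\le4g+2$. If the quotient curve has genus $h$ and $s=\sum_{j<r}k_j$ branch points, his formula for $c_k$ gives
\[
|c_k|\le\frac{(2h+s)!\;r^{2h+s}}{\prod_{j<r}k_j!}.
\]
For fixed $r,h,s$, these bounds sum to at most $r^{2h+2s}2^{2h+s}(2h)!$. The Riemann--Hurwitz formula gives $2h+s/2\le2+(2g-2)/r$. Therefore $\sum|c_k|\le(Cg)^g$. By Cauchy's inequalities,
\[
|\partial^\alpha\tilde\ba_g(y,0,0,\dots)|/\alpha!\le C^{g+\|\alpha\|}g^g\qquad(|y|\le1/2).
\]

Return to the proof of Proposition~\ref{prop:W}(1), and remove the scalar terms $\chi_g(1+y)^{2-2g}$ from the $Q_i$. Every remaining term has $L^{2d/i}$-norm at most $C^id^{1+i/2}$. For $g\le1$ or $k\ge2$ this is \eqref{eq:term}, and otherwise it follows from the bound just proved. Applying \eqref{eq:holder} with $R=C\sqrt d$ gives
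\[
W=\widetilde W(y,\hbar)\sum_{j\ge0}E_j\hbar^j(1+y)^{-2j},\qquad
|\widetilde W_j|\le C(Cj)^j,\qquad
\sum_jE_j\hbar^j=\exp\sum_{j\ge1}\chi_{j+1}\hbar^j .
\]
By Bender's theorem \cite{Be}, if the coefficients of a series are asymptotic to $a\,b^j(2j)!$ with $ab\ne0$, then taking its exponential or logarithm does not change this asymptotic behaviour. So $E_j\sim\chi_{j+1}$.

Put $\mu_{k,l}=[\hbar^k]I(y^l\widetilde W)$. This vanishes for $l>2k$, and $\mu_{k,2k}=(2k-1)!!$. The Morse lemma and Cauchy's inequalities give $|[\hbar^i]I(G)|\le C(Ci)^i\sup_{|y|\le r_0}|G|$. Hence $|\mu_{k,l}|\le C(Ck)^k$. Now
\[
\frac{[\hbar^m]Z}{E_m}=\sum_{k=0}^m\frac{E_{m-k}}{E_m}\sum_{l\le2k}\binom{-2(m-k)}l\mu_{k,l}.
\]
Each binomial coefficient has modulus at most $\binom{2m}{2k}$. So for large $m$ the $k$-th term is at most $C(Ck)^k/(2k)!$, which is summable. For fixed $k$ this term tends to $(-2\pi^2)^k/k!$. The quotient therefore has a non-zero limit. By Bender's theorem again, so does $\bff_m/E_m$, and the lemma follows from \eqref{eq:bf}.
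\end{proof}

\begin{thm}\label{thm:all} --- For all $g\ge2$ and $n\ge0$, with an absolute implied constant,
\[
\log\dim H^*(\Mb_{g,n})=\log\frac{n!}{(e-2)^n}+g\log\max\Bigl(g^2,\frac{n^{3/2}}{g^{1/2}}\Bigr)+O\bigl(g+\log(n+1)\bigr).
\]
In particular, there is a constant $c'$ such that for $c'n^{3/5}\le g\le n$ the dimension of $H^*(\Mb_{g,n})$ is at least $e^g$ times the right side of \eqref{eq:betti}.
\end{thm}

\begin{proof}
Take $\xi=-1$ and $x=(0)$, so that $\bb_g(t)$ has non-negative coefficients. For the upper bound, let $t=\rho(1-\tau)$ with $\tau=g/(n+2g)$. Then $(1-\tau)^{-n}\le e^{2g}$, and Theorem~\ref{thm:main} gives
\[
\frac{\rho^n}{n!}\dim H^*(\Mb_{g,n})\le e^{2g}\,\bb_g(t)\le(Cg)^{2g}+(Cg)^g(2+n/g)^{3g/2}.
\]
This is the required upper bound.

For $g\le cn^{3/5}$, the lower bound follows from \eqref{eq:betti} and \eqref{eq:w}. For $g>cn^{3/5}$, the maximum is at most $Cg^2$. Suppose $n\ge2$, and consider the boundary divisor $\Mb_{g,1}\times\Mb_{0,n+1}$ on which all markings lie on a rational tail. Restriction of cohomology to this divisor is surjective. Indeed, its first projection extends to the forgetful map $\Mb_{g,n}\to\Mb_{g,1}$. The cohomology of the second factor is generated by boundary divisors \cite{Ke}, and these are restrictions of boundary divisors of $\Mb_{g,n}$. Since $H^*(\Mb_g)$ injects into $H^*(\Mb_{g,1})$, we get
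\[
\dim H^*(\Mb_{g,n})\ge\dim H^*(\Mb_g)\,\dim H^*(\Mb_{0,n+1})\ge(cg)^{2g}\,n!\,\rho^{-n}n^{-3/2}.
\]
Here we used Lemma~\ref{lem:lower} and the estimate $\chi(\Mb_{0,n+1})\asymp n!\,\rho^{-n}n^{-3/2}$ of \cite{Man}. For $n\le1$, Lemma~\ref{lem:lower} suffices.

If $c'n^{3/5}\le g\le n$, the right side of \eqref{eq:betti} is at most $n!\,\rho^{-n}(Cc'^{-5/2}g^2)^g$. The last assertion follows on taking $c'$ large.
\end{proof}

Thus the range of Theorem~\ref{thm:coeff} is optimal for the total Betti number, up to the value of $c$. We do not determine the best value of $c$. For $g$ beyond this range we obtain only the order of growth in Theorem~\ref{thm:all}, and not an asymptotic equivalent.

\end{document}
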